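# Optimal Sample Sizes for Mining Frequent Itemsets and Association Rules

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Frequent itemsets (FI's), top-$K$ FI's and association rules (AR's) can be mined approximately from a random sample of a large dataset. The benefit depends on how small a sample can be certified in advance. Riondato and Upfal [1] bounded the VC-dimension of a dataset by its *d-index* $d$. They concluded that $O((d+\ln(1/\delta))/\varepsilon^2)$ transactions estimate all frequencies within $\varepsilon$ with probability $1-\delta$.

The d-index records that long transactions exist, but not how rare they are. So does the VC-dimension itself. A negligible fraction of the data can therefore determine the prescribed sample size.

In this work we show that $d$ can be replaced by the **average transaction length** $\ell$: a sample of size $(2\ell+5\ln(4/\delta))/\varepsilon^2$ suffices. More generally, we bound the sample size through the *length profile* of the dataset, which is its distribution of lengths cut off at $d$. Table 1 states the results using two quantities read from the profile,
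$$h\le\min\{d,\ell\}\qquad\text{and}\qquad q\le\min\{d,\,2h/\theta\}.$$

| Task/Approx. | This work | Best previous a priori bound |
|---|---|---|
| FI's/abs. | $\frac{h+\ln(1/\delta)}{\varepsilon^2}$ | $\frac{d+\ln(1/\delta)}{\varepsilon^2}$ [1] |
| top-$K$/abs. | $\frac{\min\{h,\ \ln(K\ell)+\varepsilon d\}+\ln(1/\delta)}{\varepsilon^2}$ | $\frac{d+\ln(1/\delta)}{\varepsilon^2}$ [1] |
| FI's/rel., AR's/rel. | $\frac{q+\ln(1/\theta\delta)}{\varepsilon^2\theta}$ | $\frac{\min\{d\ln(1/\theta),\ \Delta\}+\ln(1/\theta\delta)}{\varepsilon^2\theta}$ [1, 3] |
| top-$K$/rel., AR's/abs. | $\frac{q+\ln(1/\theta\delta)}{\varepsilon^2\theta}$ | $\frac{d\ln(1/\theta)+\ln(1/\delta)}{\varepsilon^2\theta}$ [1] |

*Table 1. Sample sizes up to constant factors. Here $\theta\le1/2$ is the frequency threshold and $\Delta$ is the maximum transaction length.*

We also prove lower bounds that hold against every algorithm working from a random sample.

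- For FI's, we determine the optimal sample size **for each length profile**, up to a constant factor and a shift of the threshold by the allowed error (Theorem 4).
- For absolute top-$K$ mining, we determine it for all $K$, $d$ and $\ell$ (Theorem 5).
- For the other three tasks, we determine the worst case for each $d$ (Theorem 6).

One could ask for more, namely an efficiently computable bound that is tight for each individual dataset. Theorem 3 shows that the sampling error admits no such bound unless P = NP.

**Outline.** Section 2 discusses earlier work and Section 3 fixes definitions and tools. Section 4 relates the length profile to the sampling error. Section 5 treats the mining tasks, Section 6 gives a numerical comparison, and Section 7 concludes.

## 2 Related Work

Toivonen [2] obtained a sample size linear in the number of items. Chakaravarthy, Pandit and Sabharwal [3] replaced that number by $\Delta$, using the fact that a transaction contains at most $2^\Delta$ itemsets. Riondato and Upfal [1] introduced the d-index and treated all six tasks through general theorems on range spaces. For general range spaces the product of the dimension and $\ln(1/\theta)$ is unavoidable [4], so removing it requires the structure of itemsets.

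Later work bounds the error after the sample has been drawn, through Rademacher averages [5, 6]. These methods adapt to the observed sample, and the sharpest of them searches the lattice of itemsets. Our sample sizes are available before sampling.

Our basic tool is a weighted union bound, which is standard in learning theory [11], with weights that refine the counting argument of [3]. The closest result in spirit is that of Pellegrina and Vandin [7], who bound the sample size for betweenness centrality through the average length of a shortest path. For itemsets their parameter corresponds to the average of $2^{|\tau|}$, whose logarithm is still governed by the longest transactions.

For top-$K$ mining, Pietracaprina et al. [8] gave bounds for itemsets of bounded size, under a weaker notion of approximation. The thesis [9] used the negative border, as in [2], to obtain a bound logarithmic in the number of items. We also use the negative border. Liberty et al. [10] proved lower bounds for a different resource, the space used by itemset sketches.

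## 3 Preliminaries

### 3.1 Datasets, Itemsets, and Association Rules

A *dataset* $\mathcal D$ is a finite multiset of *transactions*, which are nonempty subsets of a finite set of items. An *itemset* is any nonempty set of items. Let $T(A)$ be the set of transactions containing $A$, and let $f(A)$ be their fraction of $\mathcal D$. The *d-index* is the largest $d$ for which $\mathcal D$ has $d$ pairwise incomparable transactions of length at least $d$.

We write $\mathsf{FI}(\mathcal D,\theta)$ for the itemsets with $f(A)\ge\theta$, together with their frequencies. The top-$K$ collection is $\mathsf{FI}(\mathcal D,f^{(K)})$, where $f^{(K)}$ is the $K$-th largest frequency. A rule $A\Rightarrow B$, with $A\cap B=\emptyset$, has frequency $f(A\cup B)$ and confidence $f(A\cup B)/f(A)$.

**Definition 1** ([1]). An *absolute* (resp. *relative*) *$\varepsilon$-close approximation* to $\mathsf{FI}(\mathcal D,\theta)$ is a list of itemsets with estimated frequencies such that:

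1. every $A$ with $f(A)\ge\theta$ is listed;
2. no $A$ with $f(A)<\theta-\varepsilon$ (resp. $f(A)<(1-\varepsilon)\theta$) is listed;
3. every estimate is within $\varepsilon$ (resp. $\varepsilon f(A)$) of $f(A)$.

For AR's, every rule with frequency at least $\theta$ and confidence at least $\gamma$ must be listed, and conditions 2 and 3 apply to both frequency and confidence.

The definition for relative AR's in [1] prints $\varepsilon\theta$ as the frequency error. We use $\varepsilon f$, which is what the analysis there gives.

Throughout, $0<\varepsilon\le1/2$ and $0<\delta\le1/10$, and all implied constants are absolute. We write $x_+=\max\{x,0\}$ and $x\vee y=\max\{x,y\}$.

### 3.2 Probabilistic Tools

Lay out the transactions as equal subintervals of $[0,1)$, **longest first**, and let $\tau_x$ be the transaction at the point $x$. A sample $\mathcal S$ consists of $m$ independent uniform points. Let $\mu$ be Lebesgue measure, let $\mu_{\mathcal S}$ be the empirical measure, and put $Z=\mu_{\mathcal S}-\mu$. Thus $f_{\mathcal S}(A)-f(A)=Z(T(A))$.

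**Lemma 1** (Chernoff bounds). Let $R$ be a fixed set.

(a) For $0<\lambda\le1$ and $b>0$, $\ \Pr\big[|Z(R)|>\lambda\mu(R)+b/(\lambda m)\big]\le2e^{-b}$.

(b) If $\mu(R)\le\beta$ and $6\beta m\ge1$, then $\Pr[\mu_{\mathcal S}(R)>6\beta]\le(\mu(R)/\beta)\,2^{-6\beta m}$.

*Proof.* For (a), apply Markov's inequality to $\mathbb E e^{\pm\lambda mZ(R)}\le e^{\lambda^2m\mu(R)}$. For (b), use the binomial bound $\Pr[X\ge k]\le(e\,\mathbb EX/k)^k$ with $k=6\beta m$. ∎

We also use the elementary inequality
$$y^{-1}e^{-c/y}\le e^{-c}\qquad(0<y\le1\le c)\tag{1}$$
and three standard results.

- **DKW inequality** [12]. $\Pr[\sup_x|Z([0,x))|>\eta]\le2e^{-2m\eta^2}$.
- **Two-point bound** [13, Ch. 2]. Define the *defect* of two distributions as $\omega=\frac12\sum(\sqrt P-\sqrt{P'})^2$. For any test between them from $m$ draws, the two error probabilities sum to at least $\max\{1-\sqrt{2m\omega},\ \frac12(1-\omega)^{2m}\}$. In particular, if $\omega\le4/5$, error probability $\delta$ requires $m=\Omega(\ln(1/\delta)/\omega)$.
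- **Fano's inequality** [13, Ch. 2]. Suppose $n$ distributions have pairwise Kullback–Leibler divergence at most $J$. Identifying the true one with probability $0.9$ requires $mJ\ge0.9\ln n-\ln2$.

## 4 The Dataset's Length Profile and its Sampling Error

**Definition 2.** The *length profile* $G_{\mathcal D}(t)$ is the fraction of transactions of length at least $t$ if $t\le d$, and is $0$ if $t>d$. Define
$$H(s,p)=\max_{t\ge1}\ t\cdot\min\{p,\ (G_{\mathcal D}(t)-s)_+\},$$
$$h=H(0,1),\qquad q=\max\{t:G_{\mathcal D}(t)>\theta/2\}.$$

Thus $h$ is the area of the largest rectangle under the profile. Clearly $h\le d$ and $q\le\min\{d,2h/\theta\}$. Markov's inequality gives $h\le\ell$.

For example, take the $n$ transactions $\{0,\dots,n\}\setminus\{i\}$ for $1\le i\le n$, together with $n^2-n$ copies of a new singleton. The VC-dimension, $d$ and $\Delta$ all equal $n$, whereas $h=1$ and $\ell<2$.

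Our first theorem rests on a simple trade-off. An itemset of frequency $f$ must occur in many transactions of length $O(\ell/f)$, so it costs about $\ell/f$ in the exponent of a union bound. Its variance is at most $f$, and the two factors of $f$ cancel.

**Theorem 1.** If $m\ge(2\ell+5\ln(4/\delta))/\varepsilon^2$, then with probability at least $1-\delta$ every itemset satisfies $|f_{\mathcal S}(A)-f(A)|\le\varepsilon$.

*Proof.* Put $b=\frac52\ln(4/\delta)>2$, so that $m\varepsilon^2\ge2(\ell+b)$. Define weights $\pi(A)=\int_{T(A)}2^{-|\tau_x|}dx$. They satisfy $\sum_A\pi(A)\le1$.

For $y>0$, let $P_y$ be the set of transactions of length at most $4\ell/(3y)$. Its complement is an initial interval of measure at most $3y/4$. Since $\frac43\ln2<1$,
$$\mu(T(A)\cap P_y)\le e^{\ell/y}\pi(A).\tag{2}$$

Fix $A$ with $f=f(A)>0$. Taking $y=f$ in (2) gives $\pi(A)\ge(f/4)e^{-\ell/f}$. By the lower-tail Chernoff bound and (1),
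$$\Pr[f_{\mathcal S}(A)<f-\varepsilon]\le e^{-m\varepsilon^2/(2f)}\le4e^{-b}\pi(A).$$

For the upper tail we may assume $f+\varepsilon<1$. Put $y=f+2\varepsilon/3$ and $\lambda=\varepsilon/y\le3/2$. Let $N$ and $N'$ count the sample points in $T(A)$ and in $T(A)\cap P_y$.

Let $E$ be the event $\sup_x|Z([0,x))|\le\varepsilon/3$. It fails with probability at most $2e^{-4b/9}$. On $E$, the inequality $N>m(f+\varepsilon)$ forces $N'\ge my/4$. Hence
$$\begin{aligned}\Pr[E,\ N>m(f+\varepsilon)]&\le\frac4{my}\,\mathbb E\big[N'e^{\lambda(N-m(f+\varepsilon))}\big]\\&\le\frac4y\,\mu(T(A)\cap P_y)\,e^{\lambda}\,e^{m[f(e^\lambda-1-\lambda)-\lambda\varepsilon]}.\end{aligned}$$
We have $f(e^\lambda-1-\lambda)\le f\lambda^2/(2-2\lambda/3)\le\lambda\varepsilon/2$. By (2) and (1), the last bound is therefore at most
$$(4/y)\,e^{-(b-1)/y}\pi(A)\le4e^{1-b}\pi(A).$$
Summing over $A$, the failure probability is at most $4(1+e)e^{-b}+2e^{-4b/9}\le\delta$. ∎

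To use the d-index as well, let $L=[0,g)$ be the set of transactions of length greater than $d$.

**Lemma 2.** Fix $P\subseteq L$, $0<\lambda\le1$ and $b>0$. With probability at least $1-4e^{-b}$, all sets of the form $R=P\cap T(A)$ satisfy
$$|Z(R)|\le\lambda\mu(R)+\frac{2(d+b)}{\lambda m}.$$
The same statement holds for the sets $R=P\setminus T(A)$.

*Proof.* The set $L$ contains no antichain of $d+1$ transactions. By Dilworth's theorem it splits into $d$ chains $C_1,\dots,C_d$, some possibly empty. In either family, the sets $R\cap C_i$ are nested as $A$ varies.

First replace the sample by a Poisson process of intensity $m$, with counts $N(\cdot)$. Fix a sign, and let $M_i$ be the maximum of
$$\pm\lambda\big(N(U)-m\mu(U)\big)-\lambda^2m\mu(U)$$
over $U=\emptyset$ and the sets $U=R\cap C_i$. Along these nested sets, the exponential of this expression is a supermartingale starting at $1$. The maximal inequality gives $\Pr[M_i\ge y]\le e^{-y}$, so $\mathbb Ee^{M_i/2}\le2$. The $M_i$ are independent, and therefore
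$$\Pr\Big[\sum_iM_i>2(d+b)\Big]\le2^de^{-d-b}\le e^{-b}.$$

For each sign, this event is monotone under the addition of sample points. A Poisson variable with integer mean $m$ has median $m$, so passing to exactly $m$ points at most doubles the probability (compare [14, Ch. 5]). Add the bounds for the two signs. ∎

We can now prove the main deviation bound. Frequencies below $s$ are not distinguished from $s$, and frequencies above $p$ are allowed a proportional error.

**Theorem 2.** Let $0\le s\le p\le1$, $w=\min\{p,1-s\}$ and $0<\alpha\le w$. If
$$m\ge\frac{288}{\alpha^2}\Big(H(s,p)+w\ln\frac{20}{p\delta}\Big),$$
then with probability at least $1-\delta$ every itemset satisfies
$$|f_{\mathcal S}(A)\vee s-f(A)\vee s|\le\alpha\max\{1,f(A)/p\}.$$

*Proof.* Write $H=H(s,p)$, $\Lambda=\ln(20/(p\delta))$ and $\beta=\alpha/12$, so that $m\beta^2\ge2(H+w\Lambda)$. We compare every $T(A)$ with the single interval
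$$Q=[0,s+\kappa),\qquad\kappa=\max\{\beta,\ g-s\}.$$

If $x\notin Q$, then $|\tau_x|\le d$ and $G_{\mathcal D}(|\tau_x|)\ge x$. Hence
$$|\tau_x|\le H/\min\{p,x-s\}\qquad(x\notin Q).\tag{3}$$
The function $v\ln\frac{20(1-s)}{v\delta}$ is increasing on $(0,w]$, and $(1-s)/w\le1/p$. Hence
$$e^{-w\Lambda/v}\le\frac{v\delta}{20(1-s)}\qquad(0<v\le w).\tag{4}$$

For an itemset $A$, put $f=f(A)$, $\rho=\max\{1,f/p\}$, $u=\mu(T(A)\setminus Q)$ and
$$\pi(A)=\frac1{1-s}\int_{T(A)\setminus Q}2^{-|\tau_x|}dx.$$
Again $\sum_A\pi(A)\le1$. We use four events.

**(a)** *Every $A$ with $u<\beta$ has $\mu_{\mathcal S}(T(A)\setminus Q)\le6\beta$.*

By (3), $u\le(1-s)2^{H/\beta}\pi(A)$. Lemma 1(b) and (4) bound the total failure probability by $\frac{1-s}\beta2^{H/\beta-6\beta m}\le\delta/20$.

**(b)** *For every $A$ with $u\ge\beta$, both $R=T(A)\setminus Q$ and $R=Q\setminus T(A)$ satisfy $|Z(R)|\le(\beta/v)\mu(R)+\beta$, where $v=\min\{u,p\}$.*

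Note that $\beta\le v\le w$. At least half of $T(A)\setminus Q$ lies to the right of $s+u/2$, where (3) bounds the lengths by $2H/v$. Thus $\pi(A)\ge v\,2^{-2H/v}/(2(1-s))$. By Lemma 1(a) with $\lambda=\beta/v$, and by (4), each set fails with probability at most $2e^{-m\beta^2/v}\le\pi(A)\delta/5$. The total is at most $2\delta/5$.

**(c)** *If $\kappa\le p$, then $|Z(Q)|\le3\beta$.*

Either $Q$ or its complement has measure at most $2w$. Lemma 1(a) with $\lambda=\beta/w$ gives failure probability at most $2e^{-\Lambda}\le\delta/10$.

**(d)** *If $\kappa>\beta$, then for every $A$ both $R=Q\cap T(A)$ and $R=Q\setminus T(A)$ satisfy $|Z(R)|\le(\beta/v_0)\mu(R)+\beta$, where $v_0=\min\{\kappa,p\}$.*

Here $Q=L$ and $G_{\mathcal D}(d)\ge s+\kappa$, so $dv_0\le H$. Also $\beta\le v_0\le w$. Lemma 2 with $\lambda=\beta/v_0$ and $b=\Lambda$ gives failure probability at most $8e^{-\Lambda}\le2\delta/5$.

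All four events hold together with probability at least $1-\delta$. Assume that they do. By (a) and (b), $|Z(T(A)\setminus Q)|\le6\beta\rho$ for every $A$. We also have
$$\mu(Q\setminus T(A))\le\kappa+u+(s-f)_+.$$

There are four cases.

1. If $\kappa>p$, then (d) gives $|Z(Q\cap T(A))|\le2\beta\rho$.
2. If $\kappa\le p$ and $u\ge\kappa$, then (b) gives $|Z(Q\setminus T(A))|\le3\beta\rho+(s-f)_+$.
3. If $\beta<\kappa\le p$ and $u<\kappa$, then (d) gives the same bound as in case 2.
4. If $u<\kappa=\beta$, then $f\le s+2\beta$, and (a) and (c) give $f_{\mathcal S}(A)\le s+10\beta$. This proves the claim for $A$.

In cases 1–3, using (c) for cases 2 and 3, we obtain $|f_{\mathcal S}(A)-f|\le\alpha\rho+(s-f)_+$. If $f\ge s$, the claim follows at once. If $f<s$, the bound gives $f_{\mathcal S}(A)\le s+\alpha$, and the claim follows as well. ∎

### 4.1 Datasets that require large samples

In the lower bounds, an algorithm knows the family of possible datasets and sees the actual dataset only through the sample. We describe datasets by the masses of their transactions. We take all parameters rational, so that these masses define datasets of a common, arbitrarily large size.

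Let $0<\alpha\le\theta/40$. Each of the following families has designated *candidate* itemsets. The first is a weighted version of the shattered set in [1].

**Family $\mathcal A(k,r)$**, for $k\ge1$ and $0\le r\le(1-\theta)/2$. Let $F=\{a_j^+,a_j^-:1\le j\le k\}$. The member indexed by $\sigma\in\{\pm\}^k$ has the following masses.

| Transaction | Mass |
|---|---|
| $F\setminus\{a_j^{\sigma_j}\}$, for each $j$ | $r/k$ |
| $F\setminus\{a_j^{-\sigma_j}\}$, for each $j$ | $(r+32\alpha)/k$ |
| $F$ | $\theta-32\alpha$ |
| a filler $\{z\}$ | $1-\theta-2r$ |

The candidates are the sets $A_{\sigma'}=\{a_j^{\sigma'_j}:j\le k\}$. Writing $\mathrm{dist}$ for Hamming distance,
$$f(A_{\sigma'})=\theta+r-32\alpha\,\mathrm{dist}(\sigma,\sigma')/k.$$

**Family $\mathcal B$**, for $\theta\le1/100$. Let $n=\lfloor1/(2\theta)\rfloor$. In member $i\le n$, the transactions $\{a_i,y_i\}$ and $\{y_i\}$ each have mass $\theta$. For every other $j\le n$, the transactions $\{a_j,y_j\}$ and $\{y_j\}$ have masses $\theta-5\alpha$ and $\theta+5\alpha$. The filler $\{z\}$ takes the remaining mass. The candidates are the singletons $\{a_j\}$.

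A *selector* is an algorithm that, on each member and with probability at least $1-\delta$, returns a candidate whose frequency is within $4\alpha$ of the best. Suppose an algorithm lists the best candidate and estimates every listed candidate within $2\alpha$. Then returning the listed candidate with the largest estimate gives a selector.

**Lemma 3.** A selector needs $\Omega\big((k+\ln(1/\delta))(r+\alpha)/\alpha^2\big)$ draws for $\mathcal A(k,r)$, and $\Omega(\theta\ln(1/\theta)/\alpha^2)$ draws for $\mathcal B$.

*Proof.* In $\mathcal A(k,r)$, two members at distance $j$ have defect $j\omega/k$, where
$$\omega=(\sqrt{r+32\alpha}-\sqrt r)^2\le\frac{(32\alpha)^2}{r+32\alpha}\le\frac45.$$
A successful selector recovers $\sigma$ within distance $k/8$. It therefore distinguishes $\sigma$ from $-\sigma$, which gives $m=\Omega(\ln(1/\delta)/\omega)$.

Next we use Assouad's argument. Suppose $m\le k/(8\omega)$, and choose $\sigma$ uniformly. By the two-point bound for members at distance one, each coordinate is wrong with probability at least $1/4$. But the expected distance is at most $k/8+\delta k<k/4$, a contradiction.

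In $\mathcal B$, a successful selector identifies $i$. The pairwise divergences equal $5\alpha\ln\frac{\theta+5\alpha}{\theta-5\alpha}=O(\alpha^2/\theta)$. Apply Fano's inequality. ∎

### 4.2 Computing the sample size

One scan gives the histogram of lengths. Our bounds increase with the profile, so the cutoff $d$ may be replaced by any upper bound, such as the one-pass bound of [1]. In contrast, the true sampling error is hard even to approximate.

**Theorem 3.** For a dataset of $n$ transactions, let $\mathrm{err}=\mathbb E\max_A|f_{\mathcal S}(A)-f(A)|$ for a sample of size $n$. For every fixed $0<\eta<1/4$, it is NP-hard to distinguish $\mathrm{err}\ge n^{-\eta}$ from $\mathrm{err}\le n^{-1/2+\eta}$.

Replicating the transactions does not change the error at a given sample size. So the hardness persists when the sample is much smaller than the dataset.

*Proof.* Put $\xi=\eta/2$. By [15], it is NP-hard to distinguish graphs on $N$ vertices with independence number $a\ge N^{1-\xi}$ from those with $a\le N^\xi$. We use the graph-product argument of Chalermsook, Laekhanukit and Nanongkai [16].

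Let $V$ be the set of $j$-tuples of vertices, where $j=\lceil1/\xi\rceil$, and put $n=N^j$. Call two tuples adjacent if they are adjacent in some coordinate. This graph has independence number $a^j$. For each $u\in V$, create the transaction
$$\tau(u)=\{z\}\cup\{v\in V:v\ne u,\ v\text{ not adjacent to }u\}.$$

An independent set $W$ is shattered, because the itemset $\{z\}\cup(W\setminus W')$ selects exactly $W'\subseteq W$.

Conversely, let $W$ be shattered. For each $u\in W$ there is an item $v(u)$ missing from $\tau(u)$ and present in the other transactions of $W$. The $u$ with $v(u)=u$ form an independent set. Every other $u$ is adjacent to $v(u)$ in some coordinate $c$. Two such tuples $u,u'$ cannot share the pair $(c,u_c)$, since $v(u)$ would then be missing from $\tau(u')$. So the VC-dimension $\nu$ satisfies $\nu\le a^j+jN$.

If $a\le N^\xi$, then $\nu\le(j+1)n^\xi$. The VC bound $\mathrm{err}=O(\sqrt{\nu/n})$ [4] gives $\mathrm{err}\le n^{-1/2+\eta}$ for large $n$.

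If $a\ge N^{1-\xi}$, take a shattered set $W$ with $|W|\ge n^{1-\xi}$, and condition on the sample points falling in $W$. Let $W'$ be the unsampled part of $W$, and choose $A$ with $T(A)\cap W=W'$. Then $Z(T(A)\cap W)=-|W'|/n$. The remaining points are uniform outside $W$, so the conditional mean of $Z(T(A)\setminus W)$ is at most $|Z(W)|$ in absolute value. Since $\mathbb E|W'|\ge|W|/4$ and $\mathbb E|Z(W)|\le n^{-1/2}$, for large $n$ we get
$$\mathrm{err}\ge n^{-\xi}/4-n^{-1/2}\ge n^{-\eta}.\qquad∎$$

## 5 Mining (top-$K$) Frequent Itemsets and Association Rules

As in [1], each algorithm runs an exact miner on the sample with adjusted thresholds, and reports sample frequencies and confidences.

### 5.1 Mining Frequent Itemsets

Let $G:\{1,2,\dots\}\to[0,1]$ be nonincreasing and eventually zero, with $G(1)=1$. Let $\mathcal C(G)$ be the class of datasets with $G_{\mathcal D}\le G$. Put $(p,\alpha)=(1,\varepsilon)$ in the absolute case and $(p,\alpha)=(\theta,\varepsilon\theta)$ in the relative case. Define
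$$\Phi(\zeta)=\frac1{\alpha^2}\Big[\max_{t:\,G(t)\ge\zeta}t\cdot\min\{p,\ G(t)-\theta+\alpha\}+\min\{p,\ 1-\theta+\alpha\}\ln\frac1{p\delta}\Big].$$

**Theorem 4.** Consider the task of computing an $\varepsilon$-close approximation to $\mathsf{FI}(\mathcal D,\theta)$ with probability $1-\delta$, for every $\mathcal D\in\mathcal C(G)$.

(a) If $\alpha<\theta$, then $\mathsf{FI}(\mathcal S,\theta-\alpha/2)$ solves the task with $O(\Phi(\theta-\alpha))$ draws.

(b) If $\alpha\le\theta/40$, then every algorithm needs $\Omega(\Phi(\theta))$ draws.

*Proof.* (a) Apply Theorem 2 with $s=\theta-\alpha$ and accuracy $\alpha/4$. If $f(A)\ge\theta$, then $f_{\mathcal S}(A)\ge\theta-\alpha/4$, so $A$ is listed. If $f(A)<s$, then $f_{\mathcal S}(A)\le s+\alpha/4$, so $A$ is not listed.

For a listed itemset both frequencies are at least $s$, so its error is at most $(\alpha/4)\max\{1,f(A)/p\}$. In the absolute case this is less than $\varepsilon$. In the relative case it is at most $\varepsilon f(A)$, because $f(A)\ge\theta/2$.

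(b) Let $t\ge2$ satisfy $G(t)\ge\theta$. Take $\mathcal A(k,r)$ with $k=\lfloor t/2\rfloor$ and $r=\frac12\min\{p,G(t)-\theta\}$. Its non-filler transactions have length at most $t$ and total mass at most $G(t)$, so the family lies in $\mathcal C(G)$. The best candidate must be listed. All candidates have frequency at most $2p$, so their estimates are within $2\alpha$. Lemma 3 now gives the term of $\Phi(\theta)$ indexed by $t$.

Next put $w=\min\{p,1-\theta+\alpha\}$ and $\phi=\max\{\theta,p/2\}$. Consider two datasets made of the transactions $\{a\}$ and $\{z\}$, with $f(\{a\})=\phi$ and $f(\{a\})=\phi-3\alpha$. In the first, $\{a\}$ must be listed with estimate at least $\phi-\alpha$. In the second, it must be absent or have estimate at most $\phi-2\alpha$. So the algorithm distinguishes them. Their defect is at most $3\alpha$, and also at most
$$\frac{9\alpha^2}2\Big(\frac1\phi+\frac1{1-\phi+3\alpha}\Big)\le\frac{18\alpha^2}w.$$
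Hence $m=\Omega(w\ln(1/\delta)/\alpha^2)$. This also covers the term $t=1$.

The remaining term $w\ln(1/p)/\alpha^2$ matters only in the relative case with $\theta\le1/100$. In $\mathcal B$, replace each $\{a_j,y_j\}$ by $\{a_j\}$ and each $\{y_j\}$ by $\{z\}$. The new sample is a function of the old one, so Lemma 3 still applies. All lengths are now $1$, so the family lies in $\mathcal C(G)$. ∎

The two bounds agree unless $G$ takes a value in $(\theta-\alpha,\theta)$. In particular, they agree for every $G$ and $\theta$ once $\varepsilon$ is small enough. In general, the expression in (a) is at most a constant times the expression in (b) for the threshold $\theta-\alpha$.

Part (a) gives the FI entries of Table 1. For absolute approximations with $\varepsilon\ge\theta$, use Theorem 2 with $s=0$ and $p=1$ instead. Taking $G$ to be the indicator of $t\le d$ settles the problem in the parameters of [1].

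**Corollary 1.** Suppose $\alpha\le\theta/40$. Over datasets of d-index at most $d$, the optimal sample sizes for absolute and relative approximations to $\mathsf{FI}(\mathcal D,\theta)$ are, respectively,
$$\Theta\Big(\frac{1-\theta+\varepsilon}{\varepsilon^2}\big(d+\ln\tfrac1\delta\big)\Big)\qquad\text{and}\qquad\Theta\Big(\frac{1-\theta+\varepsilon}{\varepsilon^2\theta}\big(d+\ln\tfrac1{\theta\delta}\big)\Big).$$

### 5.2 Mining Top-$K$ Frequent Itemsets

Here the coefficient of $1/\varepsilon^2$ can be logarithmic in the average length. We assume there are at least $K$ itemsets, adding unused items if necessary.

**Theorem 5.** With probability $1-\delta$, the collection $\mathsf{FI}(\mathcal S,f^{(K)}_{\mathcal S}-\varepsilon/3)$ is an absolute $\varepsilon$-close approximation to the top-$K$ collection, for a sample of size
$$O\Big(\frac{\min\{h,\ \ln(K\ell)+\varepsilon d\}+\ln(1/\delta)}{\varepsilon^2}\Big).$$
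Moreover, let $d,\ell\ge2$ and $K\ge1$ be integers, and let $\varepsilon\le1/80$. Over datasets with d-index at most $d$ and average length at most $\ell$, the optimal sample size is
$$\Theta\Big(\frac{\min\{d,\ \ell,\ \ln(K\ell)+\varepsilon d\}+\ln(1/\delta)}{\varepsilon^2}\Big).$$

*Proof. Upper bound.* Put $\phi=f^{(K)}$. It suffices to show that every itemset satisfies
$$|f_{\mathcal S}(A)-f(A)|\le\varepsilon/6+(\phi-f(A))_+/4.\tag{5}$$
Indeed, (5) implies $|f_{\mathcal S}^{(K)}-\phi|\le\varepsilon/6$, so every top-$K$ itemset is listed. A listed itemset has $f_{\mathcal S}(A)\ge\phi-\varepsilon/2$. Then (5) gives $(\phi-f(A))_+\le8\varepsilon/9$ and an error below $\varepsilon$.

Theorem 2 with $s=0$ and $p=1$ proves (5) for the bound involving $h$.

For the other bound, let $\mathcal N$ consist of the itemsets $A'\cup\{a\}$, where $a$ is an item and $A'$ is empty or has frequency above $\phi$. There are at most $K$ choices of $A'$, so $\sum_{B\in\mathcal N}f(B)\le K\ell$. Every $A$ has a subset $B_A\in\mathcal N$ with
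$$\mu(T(B_A)\setminus T(A))\le(\phi-f(A))_+.$$
To see this, take $B_A=A$ if $f(A)>\phi$. Otherwise take a minimal nonempty subset of $A$ with frequency at most $\phi$.

Put $\beta=\varepsilon/84$, and let $m\ge C(\ln(K\ell/\delta)/\beta^2+d/\beta)$ for a large constant $C$. Note that $\sum_A\mu(T(A)\setminus L)\le2^d$. Each of the following events fails with probability at most $\delta/4$.

1. *For all $B\in\mathcal N$ and $P\in\{L,L^c\}$, $|Z(T(B)\cap P)|\le6\beta$.* For a set of measure $r$, use Lemma 1(a) with $\lambda=\beta/r$ if $r\ge\beta$, and Lemma 1(b) otherwise. By (1), it fails with probability at most $2re^{-\beta^2m}$. The total is at most $2K\ell e^{-\beta^2m}$.
2. *For all $B\in\mathcal N$ with $f(B)\ge\beta$ and all $A$, the set $R=(T(B)\cap L)\setminus T(A)$ satisfies $|Z(R)|\le\mu(R)/4+\beta$.* By Lemma 2, this fails with probability at most $4(K\ell/\beta)e^{d-\beta m/8}$.
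3. *For all $A$ with $\mu(T(A)\setminus L)\ge\beta$, the set $R=(T(B_A)\setminus L)\setminus T(A)$ satisfies the same inequality.* By Lemma 1(a), this fails with probability at most $2(2^d/\beta)e^{-\beta m/4}$.
4. *All other $A$ have $\mu_{\mathcal S}(T(A)\setminus L)\le6\beta$.* By Lemma 1(b), this fails with probability at most $(2^d/\beta)2^{-6\beta m}$.

On these events, for every $A$ and both $P\in\{L,L^c\}$,
$$|Z(T(A)\cap P)|\le7\beta+\tfrac14\,\mu\big((T(B_A)\setminus T(A))\cap P\big).$$
When $P=L$ and $f(B_A)<\beta$, this follows from event 1 and the inclusion $T(A)\subseteq T(B_A)$. Adding the two bounds gives (5).

*Lower bound.* Put $\alpha=\varepsilon$. We use three families.

First take $\mathcal A(k,0)$ with $\theta=40\varepsilon$ and $k=\lfloor\frac12\min\{d,\ell/(80\varepsilon)\}\rfloor$. Split the filler into distinct singletons of mass below $\theta$, which adds no information about $\sigma$. The average length is at most $2k\theta+1\le\ell$. The best candidate has the largest frequency of any itemset, so it must be listed. Lemma 3 gives $\Omega(\min\{\varepsilon d,\ell\}/\varepsilon^2)$.

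Second take $\mathcal A(k,1/4)$ with $\theta=1/2$ and $k=\max\{1,\lfloor\frac12\min\{d,\ell,\log_2K\}\rfloor\}$. If $k=1$, the best candidate is the most frequent itemset. Otherwise fewer than $K$ itemsets have positive frequency. In both cases the best candidate must be listed, and Lemma 3 gives $\Omega((\min\{d,\ell,\ln K\}+\ln(1/\delta))/\varepsilon^2)$.

Third, let $k=\lfloor d/2\rfloor$. The Gilbert–Varshamov bound gives a code $\Sigma\subseteq\{\pm1\}^k$ of size $n=\min\{\ell,\lceil e^{k/8}\rceil\}$ with all distances at least $k/4$. Use the codewords as items. For $j\le k$ and $b=\pm1$, form the transaction $\{\sigma'\in\Sigma:\sigma'_j=b\}$, replacing it by $\{z\}$ if it is empty. In the dataset indexed by $\sigma\in\Sigma$, give this transaction mass $(1+12\varepsilon b\sigma_j)/(2k)$.

There are at most $d$ distinct transactions, each of length at most $\ell$. The item $\sigma'$ has frequency $\frac12+6\varepsilon-12\varepsilon\,\mathrm{dist}(\sigma,\sigma')/k$, and $z$ has frequency at most $\frac12$. So $\sigma$ is the most frequent item by a margin of at least $3\varepsilon$, and the algorithm identifies it. The pairwise divergences are $O(\varepsilon^2)$. Fano's inequality gives $\Omega(\min\{d,\ln\ell\}/\varepsilon^2)$ unless $n$ is bounded by a constant, in which case the second family gives this bound.

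The sum of the three bounds is at least a constant times the stated expression. ∎

### 5.3 Mining Association Rules

The argument for AR's also covers relative top-$K$ mining, so we treat the two together. For the latter, $\theta$ denotes a known lower bound on $f^{(K)}$.

**Theorem 6.** A sample of size $O\big((q+\ln\frac1{\theta\delta})/(\varepsilon^2\theta)\big)$ yields, with probability $1-\delta$, relative and absolute $\varepsilon$-close approximations to the AR's, and a relative $\varepsilon$-close approximation to the top-$K$ collection.

Conversely, let $d\ge3$, $\theta\le1/2$ and $\varepsilon\le1/40$. Over datasets of d-index at most $d$, every algorithm needs $\Omega\big((d+\ln\frac1{\theta\delta})/(\varepsilon^2\theta)\big)$ draws for each of the following tasks:

- relative AR's, for every $\gamma$;
- absolute AR's, for every $\gamma\le1/2$;
- relative top-$K$ mining, for some $K$.

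*Proof. Upper bounds.* Put $\eta=\varepsilon/6$ and $\psi=(1-\eta)/(1+\eta)$, so that $\psi^2\ge1-\varepsilon$. Apply Theorem 2 with $s=\theta/2$, $p=\theta$ and $\alpha=\eta\theta/2$, noting that $H(\theta/2,\theta)\le\theta q$. If either frequency of $A$ is at least $3\theta/4$, then both exceed $\theta/2$. Therefore
$$|f_{\mathcal S}(A)-f(A)|\le\eta f(A)\qquad\text{whenever }f(A)\vee f_{\mathcal S}(A)\ge3\theta/4.\tag{6}$$

From here we follow [1, 3]. List the rules with sample frequency at least $(1-\eta)\theta$ and sample confidence at least $\psi\gamma$. For any required or listed rule $A\Rightarrow B$, (6) applies to both $A$ and $A\cup B$. The ratio of its sample confidence to its true confidence therefore lies in $[\psi,1/\psi]$.

It follows that every required rule is listed. Every listed rule has frequency at least $\psi\theta$, confidence at least $\psi^2\gamma$, and relative errors at most $\varepsilon$. A relative approximation is also an absolute one, since all the quantities involved are at most $1$.

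For top-$K$ mining, (6) gives $|f_{\mathcal S}^{(K)}-f^{(K)}|\le\eta f^{(K)}$. Hence $\mathsf{FI}(\mathcal S,\psi f_{\mathcal S}^{(K)})$ contains the top-$K$ collection. Its threshold is at least $(1-3\eta)\theta\ge3\theta/4$, so (6) applies to all its members. Their true frequencies are at least $\psi^2f^{(K)}$.

*Lower bounds.* Put $\alpha=\varepsilon\theta$. Use $\mathcal A(\lfloor(d-1)/2\rfloor,\theta/2)$, with a new item $y$ added to every non-filler transaction. If $\theta\le1/100$, use $\mathcal B$ as well. In both families each candidate $A$ has an *anchor*, namely $y$ or $y_j$, which has frequency exactly $2\theta$ and occurs whenever $A$ does. By Lemma 3, it suffices to obtain a selector from each task.

For relative AR's, the rule $A\Rightarrow\text{anchor}$ has confidence $1$ and frequency $f(A)\le2\theta$. It must be listed for the best candidate, and all listed rules of this form estimate $f(A)$ within $2\alpha$.

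For absolute AR's, the rule $\text{anchor}\Rightarrow A$ has confidence $f(A)/(2\theta)$. This is at least $1/2$ for the best candidate, so that rule must be listed. A confidence estimate within $\varepsilon$ determines $f(A)$ within $2\alpha$.

For top-$K$ mining, let $K$ be the number of itemsets of frequency at least $\theta$. By symmetry, $K$ is the same for all members of a family. The best candidate must be listed, and the estimates of listed candidates are within $2\alpha$. ∎

## 6 Numerical Comparison

We ran no experiments, but published statistics illustrate Theorem 1. For the dataset kosarak, [1] reports the bound $443$ on the d-index, while the average length is about $8.1$ [17].

With $\delta=0.1$, the method of [1] prescribes about $223/\varepsilon^2$ transactions to estimate all frequencies within $\varepsilon$, using an experimentally estimated constant of $0.5$. Theorem 1 prescribes about $35/\varepsilon^2$, with proved constants. When $\ell$ is close to $d$, the experimental constant of [1] gives the smaller number. We have not optimized the constant in Theorem 2.

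## 7 Conclusions

The sample size for itemset mining depends on how much of the dataset consists of long transactions. Accounting for this improves all six bounds of [1], and the resulting sizes are optimal in the senses stated in Theorems 4–6. Theorem 3 rules out an efficiently computable, tight description of the sampling error for every individual dataset, unless P = NP.

Some refinements remain open. We have not determined the exact order in Theorem 4 when the profile takes a value just below the threshold. For the three tasks of Theorem 6, we have not determined the optimal dependence on the full profile, on $K$, or on $\gamma$ close to $1$ in the absolute case.
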